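\documentclass[a4paper,12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exa}[thm]{Example}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Ker}{Ker}
\newcommand{\kk}{\mathbb{K}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\Gm}{\mathbb{G}_{\mathrm m}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\hY}{\hat Y}
\renewcommand{\rho}{\varrho}

\begin{document}
\title{Explicit Gromov sprays on punctured affine cones}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
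Kaliman and Zaidenberg proved the Gromov ellipticity of punctured affine
cones over rational surfaces and over certain blown-up manifolds covered
by affine spaces. We give an elementary proof, in which a dominating spray
over each affine cell is written down by one formula and checked by
counting degrees. A variant of the formula shows that the punctured cone
over any elliptic projective manifold is elliptic.
\end{abstract}

\maketitle

{\footnotesize \tableofcontents}

\section*{Introduction}
The ground field $\kk$ is algebraically closed of characteristic zero.
Varieties are irreducible, and all maps and bundles are algebraic.
A \emph{spray} on a smooth variety $M$ consists of a vector bundle
$E\to M$ and a morphism $s\colon E\to M$ with $s(0_x)=x$ for all $x\in M$.
It is \emph{dominating at $x$} if the differential of $s|_{E_x}$ at $0_x$
maps onto $T_xM$. Following Gromov \cite{Gro89}, we call $M$
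\emph{elliptic} if some spray on $M$ is dominating everywhere.

Let $X$ be a smooth projective variety of dimension $n\ge1$ and let $D$ be
an ample divisor on $X$. The associated \emph{generalized affine cone} is
\[
\hY=\Spec A,\qquad A=\bigoplus_{k\ge0}H^0(X,\cO_X(kD)).
\]
Deleting its vertex $v$ leaves the \emph{punctured cone}
$Y=\hY\setminus\{v\}$. A variety is \emph{of class $\cA_0$} if each of its
points has a neighborhood isomorphic to an affine space. Our purpose is to
give a short proof of the following theorem.

\begin{thm}\label{thm:main}
If $X$ is of class $\cA_0$, then $Y$ is elliptic. This applies whenever
\begin{itemize}
\item $X$ is a rational surface, or
\item $X$ results from finitely many successive point blowups of a variety
of class $\cA_0$, for instance of a flag variety $G/P$.
\end{itemize}
\end{thm}

This contains the main theorem of Kaliman and Zaidenberg
\cite[Theorem~0.1]{KZ23b}, whose second case has two further hypotheses:
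$n\ge3$ and an ``enhanced curve-orbit property''. One point of their
formulation needs a correction. Their definition of $\hY$ allows $D$ to be
a $\QQ$-divisor, while their proof identifies $Y$ with the complement of
the zero section in the line bundle $\cO_X(-D)$, and so concerns integral
$D$. For fractional $D$ the assertion is false in both cases, even when
$Y$ is smooth; see Proposition~\ref{prop:frac}. Outside the Appendix, $D$
is integral.

The proof in \cite{KZ23b} lifts sprays from $X$ to $Y$. The direction of
the fibers of $Y\to X$ is obtained from two sprays whose orbits cover a
complete rational curve, and such curves are followed through the blowups.
The simplest earlier proof that we know is due to Arzhantsev, Kaliman and
Zaidenberg \cite[Theorem~3.3]{AKZ24}. It applies to all uniformly rational
$X$, so the statement of Theorem~\ref{thm:main} is known. That proof
constructs birational morphisms $B\times\PP^1\to X$, extends the resulting
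local sprays to $X$ by Gromov's extension lemma, lifts them to $Y$, and
checks that the lifted orbits are transversal. It ends with the theorem
that subellipticity implies ellipticity \cite{KZ23a}. Kaliman \cite{Kal24}
extended the result to all nontrivial $\Gm$-bundles over complete stably
uniformly rational varieties. Cones over smooth cubics and quartic double
spaces are treated in \cite{KZ25} and \cite{DKZ26}; the criterion in
\cite[Lemma~4.1]{DKZ26} again asks for families of complete rational
curves through every point.

Our proof of Theorem~\ref{thm:main} uses none of these results, and no
spray on $X$. Over a cell $\A^n\subset X$ the cone has a polynomial section
$g$. For suitable $a,b>0$ and $e\in\A^n$, the expression
\[
\tau^{a}\cdot g(u+\tau^{-b}e)
\]
is polynomial in $(u,\tau)$ and never equals the vertex. This gives all
$n+1$ tangent directions at once. Since $Y$ is quasiaffine, local sprays
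are then made global by clearing denominators.

A similar formula needs no cells at all.

\begin{thm}\label{thm:ell}
If $X$ is elliptic, then so is $Y$.
\end{thm}

The converse is \cite[Proposition~2.1]{KZ23b}. The implication in
Theorem~\ref{thm:ell} is left open in the introduction of \cite{KZ23b}, and
we have not found it in later work. Banecki proved that smooth projective
retract rational varieties are elliptic, see \cite{Ban24} and
\cite[Theorem~0.2]{Kal26}. So we obtain the following.

\begin{cor}
If $X$ is rational, or merely retract rational, then $Y$ is elliptic.
\end{cor}

Section~\ref{sec:prelim} fixes coordinates on the cone and reduces
ellipticity to a local question. Theorem~\ref{thm:main} is proved in
Section~\ref{sec:A0}, and nothing after that section is needed for it.
Section~\ref{sec:ell} contains the proof of Theorem~\ref{thm:ell}, and the
Appendix deals with fractional divisors.

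\section{Preliminaries}\label{sec:prelim}
We use the standard description of the cone, see \cite[Sec.~2--3]{Dem88}.
The algebra $A$ is finitely generated. Its grading defines a $\Gm$-action
on $\hY$, for which the projection $\rho\colon Y\to X$ is the principal
$\Gm$-bundle associated with $\cO_X(-D)$. In particular, $Y$ is smooth.
Choose nonzero homogeneous generators $y_1,\ldots,y_m$ of $A$, of degrees
$k_1,\ldots,k_m>0$. They realize $\hY$ as a closed subvariety of $\A^m$,
with
\[
Y=\hY\setminus\{0\}\qquad\text{and}\qquad
\lambda\cdot y=(\lambda^{k_1}y_1,\ldots,\lambda^{k_m}y_m)
\quad\text{for }\lambda\in\Gm.
\]
A dot always denotes this action.

\begin{defi}
A \emph{local spray} on an open set $V\subset Y$ is a morphism
$s\colon V\times\A^r\to Y$ such that $s(y,0)=y$. It is \emph{global} if
$V=Y$. For $y\in V$ we denote by $T_y(s)\subset T_yY$ the image of the
differential of $w\mapsto s(y,w)$ at $w=0$.
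\end{defi}

The next lemma is the easy quasiaffine case of Gromov's localization and
composition of sprays \cite[3.5.B and 1.3.B]{Gro89}.

\begin{lem}\label{lem:glue}
{\rm (a)} For a local spray $s$ on $V$ and a point $y_0\in V$ there is a
global spray $\tilde s$ with $T_{y_0}(\tilde s)=T_{y_0}(s)$.

{\rm (b)} Suppose that for each $y\in Y$ the subspaces $T_y(s)$, where $s$
runs over the local sprays defined near $y$, span $T_yY$. Then $Y$ is
elliptic.
\end{lem}

\begin{proof}
(a) Take $h\in A$ vanishing on $\hY\setminus V$, with $h(y_0)=1$. Over the
affine open set $\{h\ne0\}\subset V$ the map $s$ is a finite sum
\[
s(y,w)=y+\sum_{|\alpha|\ge1}c_\alpha(y)w^\alpha,
\qquad c_\alpha\in A[1/h]^m.
\]
For large $N$, all entries of the vectors $h^{N|\alpha|}c_\alpha$ lie in
$hA$. Then $s(y,h(y)^Nw)$ extends to a morphism
$\tilde s\colon Y\times\A^r\to\A^m$ with $\tilde s(y,w)=y$ whenever
$h(y)=0$. Thus $\tilde s$ takes values in $Y$ and is a global spray. It
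agrees with $s$ on $\{y_0\}\times\A^r$.

(b) The composition $s''(y,w,w')=s'(s(y,w),w')$ of two global sprays is a
global spray, and $T_y(s'')=T_y(s)+T_y(s')$ for all $y$. Together with (a),
this provides for each point a global spray dominating at that point,
hence on a neighborhood of it. Finitely many of these neighborhoods cover
$Y$. The composition of the corresponding sprays is dominating everywhere.
\end{proof}

\section{Cones over varieties of class $\cA_0$}\label{sec:A0}
\subsection{A spray over an affine cell}

\begin{prop}\label{prop:cell}
Let $U\subset X$ be an open set isomorphic to $\A^n$. Then there is a local
spray on $V=\rho^{-1}(U)$ which is dominating at every point of $V$.
\end{prop}

\begin{proof}
Identify $U$ with $\A^n$. As $\Pic(\A^n)=0$, the bundle $\rho$ has a
section
\[
g=(g_1,\ldots,g_m)\colon\A^n\to Y\subset\A^m,
\]
and $(u,\lambda)\mapsto\lambda\cdot g(u)$ identifies $\A^n\times\Gm$ with
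$V$. The polynomials $g_i$ are not all constant, because $g$ is injective.
Number the coordinates so that $(\deg g_i)/k_i$ is largest for $i=1$, and
put $a=\deg g_1$ and $b=k_1$. Then
\begin{equation}\label{eq:deg}
a>0\qquad\text{and}\qquad b\deg g_i\le ak_i\quad\text{for all }i.
\end{equation}
Let $L$ be the homogeneous part of degree $a$ of $g_1$, and fix $e\in\A^n$
with $L(e)\ne0$. For $u\in\A^n$ and $\tau\ne0$ put
\[
\Phi(u,\tau)=\tau^a\cdot g(u+\tau^{-b}e)
=\bigl(\tau^{ak_i}g_i(u+\tau^{-b}e)\bigr)_{i=1}^m\in Y.
\]
By \eqref{eq:deg} no negative power of $\tau$ occurs on the right. Since
$\hY$ is closed in $\A^m$, it follows that $\Phi$ extends to a morphism
$\A^{n+1}\to\hY$. The first coordinate of $\Phi(u,0)$ is the nonzero
constant $L(e)$. Hence $\Phi$ maps the whole of $\A^{n+1}$ into $Y$.

Define $s\colon V\times\A^n\times\A^1\to Y$ by
\[
s(\lambda\cdot g(u),w,t)=\lambda\cdot\Phi(u+w-e,\,1+t).
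\]
For $t\ne-1$ this is the point of $V=\A^n\times\Gm$ with coordinates
\[
\bigl(u+w+((1+t)^{-b}-1)e,\ (1+t)^a\lambda\bigr).
\]
At $(w,t)=(0,0)$ its value is $(u,\lambda)$, and its differential in
$(w,t)$ is the linear map $(w,t)\mapsto(w-bte,\,a\lambda t)$. This map is
bijective because $a\lambda\ne0$.
\end{proof}

\begin{exa}
If $X=\PP^1$ and $D$ is a point, then $Y=\A^2\setminus\{0\}$. With
$g(u)=(u,1)$ and $e=1$ we get $\Phi(u,\tau)=(1+\tau u,\tau)$.
\end{exa}

\begin{rem}
The curves $t\mapsto s(y,te,0)$ and $t\mapsto s(y,0,t)$ lie over the same
rational curve in $X$, the closure of the line $u+\kk e$. They correspond
to the two orbits of \cite{KZ23b} and \cite{AKZ24}, so the underlying
geometric idea comes from those papers. The simplification is that, in the
coordinates of the cone, \eqref{eq:deg} and $L(e)\ne0$ are all one has to
check.
\end{rem}

\subsection{The main result}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
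If $X$ is of class $\cA_0$, the sets $V$ of Proposition~\ref{prop:cell}
cover $Y$. So $Y$ is elliptic by Lemma~\ref{lem:glue}(b).

We recall why the listed varieties are of class $\cA_0$,
cf.\ \cite[3.5.D]{Gro89}. The blowup of $\A^n$ at a point is covered by $n$
copies of $\A^n$, so the class is stable under point blowups. A flag
variety is covered by the translates of its big Bruhat cell. A smooth
projective rational surface arises by point blowups from $\PP^2$ or from a
Hirzebruch surface, and these are covered by three and four affine planes,
respectively.
\end{proof}

\section{Cones over elliptic varieties}\label{sec:ell}
In this section $X$ is elliptic. Fix $y_0\in Y$ and let $x_0=\rho(y_0)$.
The first step is a local form of the lifting in \cite[Lemma~2.3]{KZ23b}.

\begin{lem}\label{lem:lift}
There is a global spray $s\colon Y\times\A^r\to Y$ such that
$d\rho(T_{y_0}(s))=T_{x_0}X$.
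\end{lem}

\begin{proof}
Restrict a dominating spray on $X$ to a neighborhood $U$ of $x_0$ over
which both its vector bundle and $\rho$ are trivial. We get a morphism
$\sigma\colon U\times\A^r\to X$ with $\sigma(u,0)=u$. The $\Gm$-bundle
$\sigma^*Y$ is trivial on $U\times\{0\}$. Since $U$ is smooth, restriction
to $U\times\{0\}$ is an isomorphism $\Pic(U\times\A^r)\to\Pic(U)$, see
\cite[II.6.6 and II.6.16]{Har77}. Hence $\sigma^*Y$ is trivial, that is,
$\sigma=\rho\circ g$ for a morphism $g\colon U\times\A^r\to Y$. The map
$u\mapsto g(u,0)$ is a section of $\rho$ over $U$, so
\[
s(\lambda\cdot g(u,0),w)=\lambda\cdot g(u,w)
\]
defines a local spray on $\rho^{-1}(U)$. It satisfies
$\rho(s(y_0,w))=\sigma(x_0,w)$. Now apply Lemma~\ref{lem:glue}(a).
\end{proof}

To obtain the fiber direction we repeat the degree count of
Proposition~\ref{prop:cell}, with $s$ in place of the section. The leading
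form now depends on $y$ and may vanish at $y_0$. We therefore let the base
point move, so that it is in general position at the moment when the pole
occurs. Passing to a general point is also a feature of
\cite[Proposition~2.3]{DKZ26} and \cite[Lemma~2.1]{Zai26}. Those arguments
need a way to return to the initial point, which is not required here.

\begin{prop}\label{prop:vert}
There is a local spray $c$ on a neighborhood of $y_0$ with
$T_{y_0}(c)=\Ker(d\rho)_{y_0}$.
\end{prop}

\begin{proof}
Let $s=(s_1,\ldots,s_m)$ be as in Lemma~\ref{lem:lift}. Each $s_i(y,w)$ is
a polynomial in $w$ with coefficients in $\cO(Y)$. Let $d_i$ be its degree
and $s_{ij}$ its homogeneous part of degree $j$. Since $n\ge1$, some $d_i$
is positive. Number the coordinates so that $d_i/k_i$ is largest for
$i=1$, and put $a=d_1$, $b=k_1$ and $L=s_{1a}$. Then $a>0$, $L\not\equiv0$,
and $bd_i\le ak_i$ for all $i$.

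The morphism $\Gm\times\A^r\to Y$, $(\mu,w)\mapsto\mu\cdot s(y_0,w)$, has
surjective differential at $(1,0)$ and hence is dominant. So we can fix
$\mu\in\Gm$ and $w_0,e\in\A^r$ such that $y_0$ belongs to the open set
\[
V=\{y\in Y\mid L(\mu\cdot s(y,w_0),e)\ne0\}.
\]
Write $\tau=1+t$ and $\gamma(y,t)=\mu\cdot s(y,t^2w_0)$; the latter is a
morphism $Y\times\A^1\to Y$. For $y\in V$ and $t\ne-1$ put
\[
c(y,t)=(\mu^{-1}\tau^a)\cdot
s\bigl(\gamma(y,t),\,t^2\tau^{-b}e\bigr)\in Y.
\]
The $i$th coordinate of this point is
\[
\mu^{-k_i}\sum_{j=0}^{d_i}\tau^{ak_i-bj}\,t^{2j}\,s_{ij}(\gamma(y,t),e).
\]
All exponents of $\tau$ are nonnegative, so $c$ extends to a morphism
$V\times\A^1\to\hY$. At $t=-1$ its first coordinate equals
$\mu^{-k_1}L(\mu\cdot s(y,w_0),e)$, which does not vanish on $V$. Thus $c$
takes values in $Y$.

Both $t^2w_0$ and $t^2\tau^{-b}e$ vanish to second order at $t=0$.
Therefore
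\[
c(y,t)\equiv(1+t)^a\cdot y\pmod{t^2}.
\]
So $c$ is a local spray. As $a\ne0$, the space $T_{y_0}(c)$ is the tangent
line to the $\Gm$-orbit of $y_0$, that is, $\Ker(d\rho)_{y_0}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ell}]
By Lemma~\ref{lem:lift} and Proposition~\ref{prop:vert} we have
$T_{y_0}(s)+T_{y_0}(c)=T_{y_0}Y$. Since $y_0$ is arbitrary,
Lemma~\ref{lem:glue}(b) applies.
\end{proof}

\section{Appendix: Fractional polarizations}
For an ample $\QQ$-divisor $D$ the cone is defined with
$\lfloor kD\rfloor$ in place of $kD$. The following example shows that
Theorem~\ref{thm:main} does not extend to this setting, even for
projective spaces.

\begin{prop}\label{prop:frac}
Let $X=\PP^n$ with $n\ge2$, let $d=n+2$, and put
$f=x_0^{d+1}+\cdots+x_n^{d+1}$. Let $C=\{f=0\}$ and $H=\{x_0=0\}$. Then
$D=\frac1dC-H$ is ample, and the punctured cone $Y$ defined by $D$ is
smooth but not elliptic.
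\end{prop}

\begin{proof}
The degree of $D$ is $1/d$, so $D$ is ample. Write $k=dq+r$ with
$0\le r<d$. The sections of $\lfloor kD\rfloor=qC-kH$ are the rational
functions $x_0^kF/f^q$, where $F$ is a form of degree $q-r$. Grade the
domain $\kk[x_0,\ldots,x_n,z]/(z^d-f)$ by $\deg x_i=d$ and $\deg z=d+1$.
Its elements of degree $k$ are the products $Fz^r$ with the same forms
$F$. Multiplication by $(z/x_0)^k$ in degree $k$ therefore identifies the
two graded algebras. Thus $\hY=\{z^d=f\}\subset\A^{n+2}$, which is smooth
away from the origin.

Suppose that $Y$ is elliptic. Restricting a dominating spray to a suitable
subspace of one fiber gives a polynomial map
\[
\psi=(\psi_0,\ldots,\psi_{n+1})\colon\A^{n+1}\to Y
\]
whose Jacobian matrix has generic rank $n+1$. In particular, $\psi$ is
dominant and no $\psi_i$ is zero. Let $J_i$ be the signed maximal minor
obtained by omitting $\psi_i$. The two nonzero vectors
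\[
(J_0,\ldots,J_{n+1})\quad\text{and}\quad
\bigl((d+1)\psi_0^d,\ldots,(d+1)\psi_n^d,\,-d\,\psi_{n+1}^{d-1}\bigr)
\]
both annihilate the Jacobian matrix. So the first is $R$ times the second,
for a nonzero rational function $R$. The entries of the second vector have
no common zero, since $\psi$ avoids the origin. Hence $R$ is a polynomial,
and $J_0$ is a nonzero multiple of $\psi_0^d$.

By symmetry we may assume that $\delta=\deg\psi_0$ is the largest of the
degrees of $\psi_0,\ldots,\psi_n$. The equation of $\hY$ gives
$\deg\psi_{n+1}\le(d+1)\delta/d\le2\delta$. Consequently
\[
d\delta\le\deg J_0\le n\delta+2\delta-(n+1)<d\delta,
\]
a contradiction.
\end{proof}

\end{document}
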